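\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\makeatletter
\let\c@lemma\c@theorem
\let\c@corollary\c@theorem
\let\c@definition\c@theorem
\makeatother

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\Goal}{\mathsf{Goal}}
\newcommand{\Post}{\mathsf{Post}}
\newcommand{\weight}{\mathsf{weight}}
\newcommand{\optcost}{\mathsf{Optcost}}
\newcommand{\Cost}{\textsc{Cost}}
\newcommand{\Passed}{\textsc{Passed}}
\newcommand{\Waiting}{\textsc{Waiting}}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Symbolic Optimal Reachability in Weighted Timed Automata:
  A Proof by Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
  Optimal costs in weighted timed automata can be computed by exploring
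  priced zones forward. Bouyer, Colange and Markey equipped this
  exploration with an inclusion test that is sound and decidable, and that
  makes it terminate when costs are uniformly bounded from below, with no
  bound on the clocks. Their proof cuts both priced zones into facets, one
  clock after another, and compares the facets pairwise. In this paper, we
  prove the same results with no facets and no induction on clocks. Once
  the set of clocks exceeding their maximal constants is fixed, the cost
  comparison holds on a closed convex set, so it is enough to check it at
  the vertices of one zone. Decidability and termination both follow.
\end{abstract}

\section{Introduction}

Timed automata~\cite{AD94} describe real-time systems by means of finitely
many locations and clocks. Weighted timed automata~\cite{ATP01,BFH+01} also
charge for waiting in a location and for taking an edge, and the basic
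question about them is how cheaply a target can be reached. The symbolic
algorithm for this question~\cite{LBB+01,RLS06} works with \emph{priced
zones}, which are zones carrying an affine cost function. It computes
successors, and discards a priced zone if it is included in one already
explored.

The termination of that algorithm originally depended on a bound on the
clocks. Bouyer, Colange and Markey~\cite{BCM16} removed this assumption by
means of a coarser inclusion test, which ignores the exact values of large
clocks. They proved that their test is sound, that it is decidable, and that
it enforces termination if costs have a uniform lower bound
(Theorem~\ref{thm:main} below). The last two properties rest on their main
technical result, which evaluates a supremum of infima over two priced
zones. They prove it by eliminating the large clocks one at a time. Each
elimination splits a zone into facets with new cost functions. This is done
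for both zones, and the resulting pieces are intersected two by two.

\medskip
In this paper, we show that this construction can be dispensed with. The
inner infimum is a \emph{convex} function of the outer variable, so the
supremum is reached at a vertex of the outer zone
(Theorem~\ref{thm:vertices}). There is no need to find out where that
function is affine. As there are finitely many vertices, the test is
decidable. As they are integer points, it yields a well-quasi-order. The one
geometric tool is Minkowski's description of a polyhedron by vertices and
directions, which also disposes of cost functions with no lower bound. For
soundness, we replace the repeated rerouting of almost-optimal runs
in~\cite{BCM16} by one inequality, summed along a run.

\paragraph{Related work.}
The closest work is~\cite{BCM16}, and we know of no other proof of its
results; see~\cite{BGH+22} for a survey of the area. From that paper we keep
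the test itself (a priced version of the test of~\cite{HSW12}), the
partition of a zone according to its large clocks, the use of half-lines for
unbounded costs, and the plan of proving termination by comparing finite
tables of integers. None of its lemmas is assumed.

The maximum principle for convex functions is
classical~\cite[\S32]{Roc70}, and integer corners have long been used for
weighted timed automata~\cite{BFH+01,LBB+01,BBBR07}. For time Petri nets
with costs, which need no abstraction of large clocks, Boucheneb et
al.~\cite{BLP+17} and Lime, Roux and Seidner~\cite{LRS21} treat the cost as
one more coordinate of a convex polyhedron. The latter paper shows that such
polyhedra have integer vertices by partitioning them into zones with one
affine cost each. Our contribution is to observe that, for the test
of~\cite{BCM16}, the maximum principle makes any partition into affine
pieces unnecessary.

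\medskip
The two central arguments (Theorems~\ref{thm:vertices} and~\ref{thm:wqo})
appear in the text. The other proofs are collected, section by section, in
the appendix.

\section{Weighted timed automata}

Let $X$ be a finite set of clocks. A \emph{valuation} is an element $v$ of
$\IR_{\ge0}^X$. We write $v+t$ for the result of adding $t$ to all clocks,
and $[R\leftarrow0]v$ for the result of resetting the clocks of
$R\subseteq X$. A \emph{guard} is a finite conjunction of constraints
$x\sim c$, with $x\in X$, $c\in\IN$ and
${\sim}\in\{<,\le,=,\ge,>\}$.

\begin{definition}
  A \emph{weighted timed automaton} $\A=(X,L,\ell_0,\Goal,E,\weight)$
  consists of clocks $X$, a finite set $L$ of locations with $\ell_0\in L$
  and $\Goal\subseteq L$, a finite set $E$ of edges $(\ell,\gamma,R,\ell')$
  with $\gamma$ a guard and $R\subseteq X$, and a map
  $\weight\colon L\cup E\to\IZ$.
\end{definition}

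If $t\ge0$, $e=(\ell,\gamma,R,\ell')\in E$ and $v+t$ satisfies $\gamma$,
there is a \emph{step} from the configuration $(\ell,v)$ to
$(\ell',[R\leftarrow0](v+t))$, of cost $t\cdot\weight(\ell)+\weight(e)$. A
\emph{run} is a finite sequence of consecutive steps, and costs add up along
it.

\subsection*{The optimal-reachability problem}

The problem is to compute $\optcost_\A$, the infimum of the costs of the
runs that lead from $s_0=(\ell_0,\mathbf 0)$ to a location in $\Goal$.
Throughout, an infimum or minimum over the empty set is $+\infty$, and a
supremum or maximum over it is $-\infty$.

\section{Symbolic algorithm}
\label{sec:algo}

\subsection{Priced zones}

A \emph{zone} is a set of valuations defined by finitely many constraints
$x\sim c$ and $x-y\sim c$ with $c\in\IZ$, among which we always count
$x\ge0$ for $x\in X$. The projection of a zone on a subset of the clocks is a
computable zone, and emptiness and inclusion of zones are
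decidable~\cite{BY04}. A \emph{priced zone} $\calZ=(Z,\zeta)$ consists of a
zone $Z$ and an affine function $\zeta\colon\IR^X\to\IR$, whose coefficients
are rational when it is the input of an algorithm. It is \emph{integral} if
all these coefficients, including the constant term, are integers. A
\emph{symbolic state} is a pair $(\ell,\calZ)$ with $\ell\in L$.

The algorithm uses the successor operator $\Post$ of~\cite{LBB+01,RLS06},
which computes a finite set of symbolic states from a given one and
preserves integrality. Let $\calZ_0=(\{\mathbf 0\},0)$, and call the
elements of $\Post^*(\ell_0,\calZ_0)$ \emph{reachable}. As is done
in~\cite{BCM16}, we take the correctness of $\Post$ from those papers. It
says that, for every reachable $(\ell,\calZ)$ and every $v\in Z$:
\begin{description}
\item[(P1)] for each $\epsilon>0$, some run from $s_0$ to $(\ell,v)$ has its
  cost in $[\zeta(v),\zeta(v)+\epsilon]$;
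\item[(P2)] for each step of cost $c$ from $(\ell,v)$ to $(\ell',v')$, some
  $(\ell',(Z',\zeta'))\in\Post(\ell,\calZ)$ has $v'\in Z'$ and
  $\zeta'(v')\le\zeta(v)+c$.\footnote{In~\cite{BCM16} this property is
  phrased in terms of extending a run by a step. Applied to the runs
  of~(P1), that phrasing gives (P2) up to any $\epsilon>0$, hence exactly,
  since $\Post(\ell,\calZ)$ is finite.}
\end{description}

\noindent\textbf{Algorithm 1} (with inclusion test $\sqsubseteq$). Start
with $\Cost=+\infty$, $\Passed=\emptyset$ and
$\Waiting=\{(\ell_0,\calZ_0)\}$. Repeat the following until $\Waiting$ is
empty, and then return $\Cost$.
\begin{enumerate}
\item Remove any element $(\ell,\calZ)$ from $\Waiting$.
\item If $\ell\in\Goal$, replace $\Cost$ by
  $\min(\Cost,\inf_{v\in Z}\zeta(v))$.
\item Unless $\calZ\sqsubseteq\calZ'$ for some $(\ell,\calZ')\in\Passed$,
  add $(\ell,\calZ)$ to $\Passed$ and $\Post(\ell,\calZ)$ to $\Waiting$.
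\end{enumerate}

\subsection{The inclusion test}

Fix $M\colon X\to\IN\cup\{-\infty\}$ such that no guard of $\A$ compares a
clock $x$ with a constant above $M(x)$. Write $v\equiv v'$ if, on each clock
$x$ where they differ, both $v$ and $v'$ exceed $M(x)$. The test
of~\cite{BCM16} is
\[
  \calZ\sqsubseteq\calZ'\iff
  \forall v\in Z\ \forall\epsilon>0\ \exists v'\in Z'\colon\
  v'\equiv v\ \text{ and }\ \zeta'(v')\le\zeta(v)+\epsilon.
\]
To each priced zone $\calZ$ we attach the function
\[
  \widehat\zeta(v)=\inf\{\zeta(w)\mid w\in Z,\ w\equiv v\},
\]
which is defined on all valuations and constant on each class of $\equiv$.
The test says that $\widehat\zeta'\le\zeta$ on $Z$. Equivalently,
$\widehat\zeta'\le\widehat\zeta$ everywhere, which shows that $\sqsubseteq$
is a preorder. Our goal is the following theorem.

\begin{theorem}[Bouyer, Colange and Markey~\cite{BCM16}]
  \label{thm:main}
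  The test $\sqsubseteq$ has the following properties.
  \begin{enumerate}
  \item \emph{(Soundness)} If Algorithm~1 terminates, it returns
    $\optcost_\A$.
  \item \emph{(Effectiveness)} The relation $\sqsubseteq$ is decidable on
    all priced zones.
  \item \emph{(Termination)} Algorithm~1 terminates if there is $\mu\in\IZ$
    such that $\zeta\ge\mu$ on $Z$ for every reachable $(\ell,(Z,\zeta))$.
  \end{enumerate}
\end{theorem}

By (P1), the last hypothesis holds when the costs of the runs from $s_0$ are
bounded from below, for instance when weights are nonnegative.

For soundness, one takes the least of the functions $\widehat\zeta$ stored
in $\Passed$, and checks that a step increases it by at most the cost of
that step (Appendix~\ref{app:algo}). The next two sections treat
effectiveness and termination.

\section{Effective inclusion check}
\label{sec:inclusion}

We fix priced zones $\calZ=(Z,\zeta)$ and $\calZ'=(Z',\zeta')$. Each
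notation introduced for $\calZ$ is used with a prime for $\calZ'$.

\subsection{The optimization problem}

Following~\cite{BCM16}, for $Y\subseteq X$ we let $Z_Y$ be the zone of those
$v\in Z$ with $v(x)\le M(x)$ for $x\in Y$ and $v(x)>M(x)$ for $x\notin Y$.
Let $\pi_Y$ be the projection on $\IR^Y$. The valuations of $Z'$ equivalent
to a given $v\in Z_Y$ are exactly the $v'\in Z'_Y$ with
$\pi_Y(v')=\pi_Y(v)$. Put
\[
  S(\calZ,\calZ',Y)=\sup_{v\in Z_Y}\bigl(\widehat\zeta'(v)-\zeta(v)\bigr).
\]
Since the zones $Z_Y$ partition $Z$,
\begin{equation}
  \label{eq:split}
  \calZ\sqsubseteq\calZ'\iff S(\calZ,\calZ',Y)\le0
  \text{ for every }Y\subseteq X.
\end{equation}

\subsection{Computing $S(\calZ,\calZ',Y)$ at the vertices}

Fix $Y$ and write $\pi$ for $\pi_Y$. Let $P$ be the closure of $Z_Y$, let
$V$ be the finite set of vertices of $P$, and let
\[
  f(u)=\inf\{\zeta(w)\mid w\in P,\ \pi(w)=u\}\qquad(u\in\IR^Y).
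\]
Thus $f(u)$ is the value of a linear program.

\begin{lemma}
  \label{lem:zone}
  Assume that $Z_Y\ne\emptyset$.
  \begin{enumerate}[(i)]
  \item For $v\in Z_Y$, we have $\widehat\zeta(v)=f(\pi(v))$.
  \item $V\subseteq\IN^X$.
  \item If $\zeta$ is not lower-bounded on $Z_Y$, then
    $\widehat\zeta=-\infty$ on $Z_Y$.
  \item If $\zeta$ is lower-bounded on $Z_Y$, then for each $v\in P$ there
    is $w$ in the convex hull $\conv(V)$ with $\pi(w)=\pi(v)$ and
    $\zeta(w)\le\zeta(v)$.
  \end{enumerate}
\end{lemma}

The reason for (iii) and (iv) is that $P$ extends to infinity only in
directions that leave the clocks of $Y$ unchanged. Either one of these
directions lowers the cost, or nothing is gained by following them. The
proof is in Appendix~\ref{app:inclusion}. We come to the statement that
replaces the facet construction.

\begin{theorem}
  \label{thm:vertices}
  Assume that $\emptyset\ne\pi(Z_Y)\subseteq\pi(Z'_Y)$, that $\zeta$ is
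  lower-bounded on $Z_Y$, and that $\zeta'$ is lower-bounded on $Z'_Y$. Let
  $g(v)=f'(\pi(v))-\zeta(v)$. Then
  \[
    S(\calZ,\calZ',Y)=\sup_{v\in P}g(v)=\max_{v\in V}g(v),
  \]
  and this number is finite.
\end{theorem}

\begin{proof}
  By Lemma~\ref{lem:zone}(iv) for $\calZ'$, the infimum defining $f'$ may be
  restricted to the compact set $Q=\conv(V')$, where it is a minimum. So,
  for $s\in\IR$, the set $D_s=\{v\in P\mid g(v)\le s\}$ equals
  \[
    \{v\in P\mid\exists w\in Q\colon\
    \pi(w)=\pi(v)\text{ and }\zeta'(w)\le\zeta(v)+s\}.
  \]
  This set is convex, since $P$ and $Q$ are convex and the conditions are
  affine in $(v,w)$. It is closed, since $P$ is closed and $Q$ is compact.
  We deduce that
  \[
    Z_Y\subseteq D_s\iff P\subseteq D_s\iff V\subseteq D_s.
  \]
  The first equivalence holds because $D_s$ is closed. For the second, if
  $D_s$ contains $V$, then it contains $\conv(V)$, and
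  Lemma~\ref{lem:zone}(iv) for $\calZ$ gives, for each $v\in P$, a point
  $w\in\conv(V)$ with $g(v)\le g(w)\le s$. As $s$ is arbitrary, $g$ has the
  same supremum on $Z_Y$, on $P$ and on $V$.

  Finally, each $v\in Z_Y$ is equivalent to a point of $Z'_Y$, so
  Lemma~\ref{lem:zone}(i) for $\calZ'$ gives
  $\widehat\zeta'(v)=f'(\pi(v))\in\zeta'(Q)$. The supremum of $g$ on $Z_Y$
  is therefore $S(\calZ,\calZ',Y)$. It is finite because $\zeta'(Q)$ is
  bounded and $\zeta$ is lower-bounded on the non-empty set $Z_Y$. \qed
\end{proof}

\begin{example}
  Let $M(x)=4$, $M(y)=1$ and $Y=\{x\}$. Take $Z=(x\le4\wedge y-x=5)$ with
  $\zeta=x+1$, and $Z'=(x\le4\wedge y>1\wedge x-y\le1)$ with $\zeta'=y$, so
  that $Z=Z_Y$ and $Z'=Z'_Y$. Here $f'(u)=\max(1,u-1)$ on $[0,4]$, and the
  facet construction splits this interval at $u=2$.
  Theorem~\ref{thm:vertices} looks only at the vertices $(0,5)$ and $(4,9)$
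  of $Z$, where $g$ equals $0$ and $-2$. Hence $\calZ\sqsubseteq\calZ'$.
\end{example}

We now recover the main technical theorem of~\cite[Sect.~4.2]{BCM16}, which
is~\eqref{eq:families}, together with its corollary, which
is~\eqref{eq:points} for $U=\pi(P)\cap\IN^Y$.

\begin{corollary}
  \label{cor:formulas}
  Assume that $\pi(Z_Y)\subseteq\pi(Z'_Y)$, that $\zeta$ is lower-bounded
  on $Z_Y$, and that $\zeta'$ is lower-bounded on $Z'_Y$. For every finite
  $U$ with $\pi(V)\subseteq U\subseteq\pi(P)$,
  \begin{equation}
    \label{eq:points}
    S(\calZ,\calZ',Y)=\max_{u\in U}\bigl(f'(u)-f(u)\bigr).
  \end{equation}
  In particular, there are computable finite families $\calK_Y$, $\calK'_Y$
  of zones over $Y$, with computable affine functions $\zeta_F$,
  $\zeta'_{F'}$, such that
  \begin{equation}
    \label{eq:families}
    S(\calZ,\calZ',Y)=\max_{F\in\calK_Y}\ \max_{F'\in\calK'_Y}\
    \sup_{u\in F\cap F'}\bigl(\zeta'_{F'}(u)-\zeta_F(u)\bigr).
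  \end{equation}
\end{corollary}

In all the remaining cases $S(\calZ,\calZ',Y)$ is infinite, and we obtain
item~2 of Theorem~\ref{thm:main}.

\begin{corollary}
  \label{cor:decide}
  The relation $\sqsubseteq$ is decidable. More precisely,
  $S(\calZ,\calZ',Y)$ is given by the first case below that applies:
  \begin{enumerate}
  \item $-\infty$, if $Z_Y=\emptyset$;
  \item $+\infty$, if $\pi(Z_Y)\not\subseteq\pi(Z'_Y)$;
  \item $-\infty$, if $\zeta'$ is not lower-bounded on $Z'_Y$;
  \item $+\infty$, if $\zeta$ is not lower-bounded on $Z_Y$;
  \item $\max_{v\in V}\bigl(f'(\pi(v))-\zeta(v)\bigr)$ otherwise.
  \end{enumerate}
\end{corollary}

\begin{remark}
  The last case takes one linear program per vertex. With $n$ clocks, a
  vertex is determined by $n$ out of at most $n(n+1)$ constraints. As with
  facets, the number of subproblems is thus bounded in terms of $n$ alone,
  whatever the size of the constants.
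\end{remark}

\section{Termination of the computation}
\label{sec:termination}

For $\mu\in\IZ$, call a priced zone $\calZ$ \emph{$\mu$-admissible} if it is
integral and, for each $Y\subseteq X$, either $\zeta\ge\mu$ on $Z_Y$ or
$\zeta$ is not lower-bounded on $Z_Y$.

\begin{theorem}
  \label{thm:wqo}
  For every $\mu\in\IZ$, each infinite sequence $(\calZ_i)_{i\ge1}$ of
  $\mu$-admissible priced zones has indices $i<j$ with
  $\calZ_j\sqsubseteq\calZ_i$. That is, $\sqsupseteq$ is a well-quasi-order
  on these priced zones.
\end{theorem}

\begin{proof}
  Let $G_Y$ be the finite set of integer points of the box
  $\prod_{y\in Y}[0,M(y)]$. For each term $\calZ$ and each $Y$, we record
  two things. The first is $\pi_Y(Z_Y)$. It is a zone inside the box, so it
  can be defined with bounded constants, and it has finitely many possible
  values. The second is the table
  \[
    \kappa_Y(u)=\min\{\zeta(v)\mid v\in V,\ \pi_Y(v)=u\}\qquad(u\in G_Y),
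  \]
  where $V$ is the set of vertices of the closure of $Z_Y$. If $\zeta$ is
  not lower-bounded on $Z_Y$, we set all entries to $-\infty$ instead. By
  Lemma~\ref{lem:zone}(ii), $\pi_Y(V)\subseteq G_Y$ and all entries lie in
  the well-ordered set $\{-\infty\}\cup\{\mu,\mu+1,\dots\}\cup\{+\infty\}$.

  As in the proof of Dickson's lemma, finitely many extractions give an
  infinite subsequence along which each projection is constant and each
  entry is nondecreasing. Let $\calZ'$ be its first term and $\calZ$ its
  second. By~\eqref{eq:split}, it suffices to show that
  $S(\calZ,\calZ',Y)\le0$ for each $Y$. In Corollary~\ref{cor:decide},
  case~2 is excluded because the projections agree, and case~4 because
  $\kappa'_Y\le\kappa_Y$. Cases~1 and~3 give $-\infty$. In case~5, every
  $v\in V$ satisfies
  \[
    f'(\pi_Y(v))\le\kappa'_Y(\pi_Y(v))\le\kappa_Y(\pi_Y(v))\le\zeta(v).
  \]
  Hence $\calZ\sqsubseteq\calZ'$. \qed
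\end{proof}

\begin{corollary}
  \label{cor:termination}
  If, for some $\mu\in\IZ$, the priced zones of all reachable symbolic
  states are $\mu$-admissible, then Algorithm~1 terminates.
\end{corollary}

Reachable priced zones are integral, so this contains item~3 of
Theorem~\ref{thm:main}.

\begin{remark}
  Theorem~\ref{thm:wqo} is the well-quasi-order theorem
  of~\cite[Sect.~5]{BCM16}, with two conditions spelled out that are used in
  its proof but not in its wording: costs are integral, and the alternative
  ``at least $\mu$, or not lower-bounded'' applies to each $Z_Y$ rather than
  to $Z$. The statement is false without either one. For the first, take the
  constant costs $1/i$ on the zone $\{\mathbf 0\}$. For the second, take one
  clock with $M(x)=1$, and the costs $\zeta_i=i(1-2x)$, $i\ge1$, on the zone
  $x\ge0$. None of them is lower-bounded, and their values at $0$ and $1$
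  make them pairwise incomparable. Theorem~\ref{thm:main} is not affected.
\end{remark}

\section{Conclusion}

We have reproved the soundness, effectiveness and termination results
of~\cite{BCM16}. The last two come from a single fact: on each piece $Z_Y$,
costs need only be compared at the vertices. The resulting decision procedure
is exponential in the number of clocks in the worst case. We have not
implemented it, and make no claim about its speed in practice relative to the
facet method.

\appendix

\section{Details for Section~\ref{sec:algo}}
\label{app:algo}

\begin{proof}[of Theorem~\ref{thm:main}, item 1]
  Consider $\Cost$ and $\Passed$ at termination. Only reachable symbolic
  states were handled, so $\Cost\ge\optcost_\A$ by~(P1). For the converse,
  put
  \[
    h(\ell,v)=\min\{\widehat\zeta(v)\mid(\ell,\calZ)\in\Passed\}.
  \]
  Any $(\ell,\calZ)$ that ever entered $\Waiting$ satisfies
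  $\calZ\sqsubseteq\calZ'$ for some $(\ell,\calZ')\in\Passed$, possibly
  itself, and therefore $h(\ell,\cdot)\le\widehat\zeta$. In particular
  $h(s_0)\le0$. We claim that each step of cost $c$ from $(\ell,v)$ to
  $(\ell',v')$ satisfies
  \[
    h(\ell',v')\le h(\ell,v)+c.
  \]
  Take $(\ell,\calZ)\in\Passed$ and $w\in Z$ with $w\equiv v$. Delays and
  resets preserve $\equiv$, and equivalent valuations satisfy the same
  guards of $\A$. So the same delay and edge lead from $(\ell,w)$ to some
  $(\ell',w')$ with $w'\equiv v'$, again at cost $c$. By~(P2), some
  $(\ell',\calZ')$ that entered $\Waiting$ has $w'\in Z'$ and
  $\zeta'(w')\le\zeta(w)+c$. Thus
  $h(\ell',v')\le\widehat\zeta'(v')\le\zeta(w)+c$. Taking the infimum over
  $\calZ$ and $w$ proves the claim.

  It follows that every run from $s_0$ to $(\ell,v)$ costs at least
  $h(\ell,v)$. If $\ell\in\Goal$, then $h(\ell,v)\ge\Cost$ by line~2 of the
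  algorithm. Hence $\optcost_\A\ge\Cost$. \qed
\end{proof}

\section{Details for Section~\ref{sec:inclusion}}
\label{app:inclusion}

We use Minkowski's theorem in the following form~\cite[Chap.~8]{Sch86}. A
non-empty polyhedron $\{v\mid Av\le b\}$ that contains no line equals
$\conv(V)+C$, where $V$ is its finite set of vertices and
$C=\{d\mid Ad\le0\}$. A vertex is a point of the polyhedron at which the
tight constraints, read as equations, have no other solution.

\begin{proof}[of Lemma~\ref{lem:zone}]
  (i) Let $v\in Z_Y$, and let $w$ satisfy the non-strict versions of the
  constraints of $Z_Y$. Then $(1-\lambda)v+\lambda w\in Z_Y$ for
  $0\le\lambda<1$. So these non-strict constraints define the closure $P$.
  If moreover $\pi(w)=\pi(v)$, all these points are equivalent to $v$, and
  letting $\lambda\to1$ gives $\widehat\zeta(v)\le\zeta(w)$. Thus
  $\widehat\zeta(v)\le f(\pi(v))$. The reverse inequality follows from
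  $Z_Y\subseteq P$.

  (ii) The equations that determine a vertex have the form $x=c$ or $x-y=c$
  with $c\in\IZ$. Adding $1$ to all the non-integer coordinates of a solution
  gives a solution again, so a vertex has no such coordinate.

  (iii) and (iv) As $P\subseteq\IR_{\ge0}^X$ contains no line, we have
  $P=\conv(V)+C$. Adding $d\in C$ preserves every constraint, strict or not,
  so $Z_Y+C\subseteq Z_Y$. Also $\pi(d)=0$, since the clocks of $Y$ are
  bounded on $P$. Suppose that $\zeta$ strictly decreases along some
  $d\in C$. For every $v\in Z_Y$, it then tends to $-\infty$ on the half-line
  $v+\IR_{\ge0}\,d$, which lies in $Z_Y$ and in the class of $v$. So $\zeta$
  is not lower-bounded on $Z_Y$, and $\widehat\zeta(v)=-\infty$. If there is
  no such $d$, write any $v\in P$ as $w+d$ with $w\in\conv(V)$ and $d\in C$.
  Then $\pi(w)=\pi(v)$ and $\zeta(v)\ge\zeta(w)\ge\min_V\zeta$. So $\zeta$ is
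  lower-bounded on $Z_Y$, and $w$ is as required. \qed
\end{proof}

\begin{proof}[of Corollary~\ref{cor:formulas}]
  If $Z_Y=\emptyset$, both sides of~\eqref{eq:points} are $-\infty$.
  Otherwise, for $u\in\pi(P)$, the value $f(u)$ is finite and $f'(u)-f(u)$
  is the supremum of $g$ on $P\cap\pi^{-1}(u)$. The right-hand side
  of~\eqref{eq:points} is thus the supremum of $g$ on a set lying between
  $V$ and $P$. Theorem~\ref{thm:vertices} gives~\eqref{eq:points}, and shows
  that $f'(u)$ is finite too.

  For~\eqref{eq:families}, let $\calK_Y=\calK'_Y=\{\{u\}\mid u\in\pi(V)\}$.
  These singletons are zones by Lemma~\ref{lem:zone}(ii). Let
  $\zeta_{\{u\}}$ and $\zeta'_{\{u\}}$ be the constants $f(u)$ and $f'(u)$,
  computed by linear programming. Then~\eqref{eq:families}
  is~\eqref{eq:points} for $U=\pi(V)$. \qed
\end{proof}

\begin{proof}[of Corollary~\ref{cor:decide}]
  Case~1 is a supremum over the empty set. In case~2, $\widehat\zeta'$ is
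  $+\infty$ at some point of $Z_Y$. In case~3, each point of $Z_Y$ is
  equivalent to a point of $Z'_Y$, so $\widehat\zeta'=-\infty$ on $Z_Y$ by
  Lemma~\ref{lem:zone}(iii). In case~4, $\widehat\zeta'$ is lower-bounded on
  $Z_Y$ and $\zeta$ is not. Case~5 is Theorem~\ref{thm:vertices}.

  The conditions of cases~1 and~2 are tests on zones. Those of cases~3 and~4
  ask whether a linear program over $P'$ or $P$ is unbounded. The set $V$ is
  found by solving finitely many linear systems. So each
  $S(\calZ,\calZ',Y)$ is computable, and~\eqref{eq:split} decides
  $\sqsubseteq$. \qed
\end{proof}

\section{Details for Section~\ref{sec:termination}}

\begin{proof}[of Corollary~\ref{cor:termination}]
  Each iteration removes an element from $\Waiting$. New elements, finitely
  many at a time, are added only when $\Passed$ grows. An infinite execution
  would therefore add to $\Passed$ an infinite sequence
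  $(\ell,\calZ_1),(\ell,\calZ_2),\dots$ with a common location. By line~3 of
  the algorithm, $\calZ_j\not\sqsubseteq\calZ_i$ for all $i<j$, which
  contradicts Theorem~\ref{thm:wqo}. \qed
\end{proof}

\end{document}
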